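\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Chromatic Number of the Qualitative Independence Graph $QI(k^2,k)$ for Large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a cross-intersection theorem for partitions of a $k^2$-set into $k$ blocks of size $k$ and apply it to the qualitative independence graph $QI(k^2,k)$. In 2005 Meagher and Stevens colored this graph with $\binom{k+1}{2}$ colors. Their coloring was known to be optimal for $k\le 3$, while the general lower bounds were at most linear in $k$. We show that it is optimal for all sufficiently large $k$.
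\end{abstract}

\section{Introduction}

The vertices of the qualitative independence graph $QI(k^2,k)$ are the partitions of a set $V$ of $k^2$ points into $k$ blocks of size $k$. Two partitions are adjacent if every block of one meets every block of the other, that is if they form the rows and the columns of a square array. Cliques correspond to sets of mutually orthogonal Latin squares. The following bound is due to Meagher and Stevens \cite{MS}, see also \cite[Section 5.4]{Meagher}:

\begin{theorem}[Meagher, Stevens (2005)]\label{thm:ms}
The chromatic number of $QI(k^2,k)$ is at most $\binom{k+1}{2}$.
\end{theorem}

Indeed, call the set of all partitions with two given points in a common block a \textit{star}. Stars are independent sets, and the stars of the pairs inside a fixed $(k+1)$-set cover the graph.

The problem whether equality holds goes back to \cite{Meagher,MS}. It holds for $k=2$, where the graph is a triangle, and by a computer search for $k=3$, see \cite{GN,Meagher}. For larger $k$ we know of no lower bound in the literature which exceeds $k+1$, the size of the clique given by an affine plane of order $k$. We solve the problem for all but finitely many $k$.

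\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that the chromatic number of $QI(k^2,k)$ is $\binom{k+1}{2}$ for all $k\ge k_0$.
\end{theorem}

A star contains a fraction $1/(k+1)$ of the vertices, so the independence number cannot give a bound above $k+1$. One can also view $QI(k^2,k)$ as the Kneser graph of the $K_k$-factors of $K_{k^2}$. But Dol'nikov's extension \cite{Dolnikov} of Lov\'asz's theorem \cite{Lovasz} gives nothing for large $k$, as $K_{k^2}$ then has a $2$-coloring of its edges without a monochromatic $K_k$.

Independent sets of $QI(k^2,k)$ are also known as partially $2$-intersecting families of uniform partitions. Erd\H{o}s-Ko-Rado theorems for such families were obtained by Godsil and Newman \cite{GN}, by Meagher, Shirazi and Stevens \cite{MSS}, and by Kupavskii \cite{Kupavskii}. We need information on families which are far smaller than a star. The basic form of our main tool is the following:

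\begin{theorem}\label{thm:cross}
For every $C>0$ there is an $\eta>0$ such that the following holds for large $k$. Let $Y$ and $Z$ be sets of vertices of $QI(k^2,k)$ of density at least $k^{-C}$ with no edge between them. Then some star contains at least $\eta|Y|$ elements of $Y$ and at least $\eta|Z|$ elements of $Z$.
\end{theorem}

This does not suffice for Theorem \ref{thm:main}, as fewer than $\binom{k+1}{2}$ stars can cover all but an exponentially small part of the graph. We therefore construct probability measures which avoid given stars, and prove a version of Theorem \ref{thm:cross} for them (Theorem \ref{thm:rel}). Theorem \ref{thm:main} then follows from a sunflower argument in the spirit of the work of Frankl and F\"uredi on generalized Kneser graphs \cite{FF}.

A \textit{covering array} of size $m$ on a graph assigns to each vertex a word of length $m$ over $k$ symbols, such that the words of any two adjacent vertices show all $k^2$ ordered pairs of symbols. A covering array of size $k^2$ exists precisely if the graph has a homomorphism to $QI(k^2,k)$ \cite{MS}. Hence, we obtain:

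\begin{corollary}
Let $k\ge k_0$. The largest chromatic number of a graph with a covering array of size $k^2$ over $k$ symbols is $\binom{k+1}{2}$.
\end{corollary}

Section \ref{sec:spec} contains our notation and the spectral estimates. In Section \ref{sec:cross} we prove Theorem \ref{thm:cross} and its relative version. We deduce Theorem \ref{thm:main} in Section \ref{sec:chrom} and list some open problems in Section \ref{sec:future}.

\section{Rows and Columns}\label{sec:spec}

Throughout, $k$ is large and
\[
n=k^2,\qquad N=\binom{k+1}{2},\qquad \theta=k^{-1/10000}.
\]
Implied constants may depend on constants fixed earlier, but never on $k$. An event holds \textit{with overwhelming probability} if it fails with probability $k^{-\omega(1)}$. We use the Chernoff--Hoeffding bounds without comment, also for sampling without replacement and for sequences of events with bounded conditional probabilities.

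A \textit{word} on $U\subseteq V$ is a map $x$ from $U$ to the set $[k]$ of \textit{symbols}, and $x_S$ is its restriction to $S$. It \textit{joins} a pair $uv$ of distinct points if $x(u)=x(v)$. A word on $V$ is \textit{balanced} if it uses each symbol $k$ times. The elements of $[k]^2$ are \textit{cells}, and a \textit{line} is a row or a column. Two words $x,y$ on $U$ are \textit{orthogonal} if the cells $(x(v),y(v))$ are distinct. So balanced words describe the vertices of $QI(k^2,k)$, and orthogonality describes adjacency.

Suppose that each point $v$ has a \textit{palette} $R_v\subseteq[k]$ with $|R_v|\ge\sqrt{k}$. Unless we say otherwise, $R_v=[k]$. A random word $x$ with $x(v)\in R_v$ is \textit{$(M,L)$-spread} if
\[
\Pr(x_S=\rho)\le M\prod_{v\in S}\frac{L}{|R_v|}\qquad\text{for all $S$ and $\rho$.}
\]
Conditioning on an event of probability $p$ replaces $M$ by $M/p$. If $x$ is a uniformly random arrangement of a multiset of $m$ symbols with multiplicities at most $\mu$, then $m(m-1)\cdots(m-j+1)\ge(m/e)^j$ gives
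\begin{equation}\label{eq:arr}
\Pr(x_S=\rho)\le (e\mu/m)^{|S|}.
\end{equation}

\begin{definition}\label{def:reg}
A set of cells $F\subseteq R\times R'$ is \textit{regular} if the following holds for some $s\ge k^{0.9}$, with implied constants which are fixed in advance:
\begin{enumerate}[(a)]
\item $|R|$ and $|R'|$ are $\Theta(s)$.
\item Each column in $R'$ has $\Omega(s)$ cells of $F$, and any two rows in $R$ have cells of $F$ in $\Omega(s)$ common columns.
\item The second largest singular value of the $0$-$1$-matrix of $F$ is $O(\theta s)$.
\end{enumerate}
\end{definition}

Normalizing this matrix by its line sums, we see that for a uniformly random cell of $F$, any function of its row and any function of its column have correlation $O(\theta)$.

Let $T$ be a set of $m=|F|$ points, and let $X$ be the set of bijections $\sigma\colon T\to F$ with the uniform measure. Under $\Sym(T)\times\Sym(F)$ the space $L^2(X)$ splits into pairwise non-isomorphic, absolutely irreducible modules $V_\lambda$, one for each partition $\lambda$ of $m$. The \textit{level} of $V_\lambda$ is $d=m-\lambda_1$. Let $\Pi_S$ be the conditional expectation given $\sigma_S$. By Young's rule, $\Pi_SV_\lambda=0$ if and only if $|S|<d$. So for $f\in V_\lambda$ and $|S|=d$, the function $\Pi_Sf$ of $d$ distinct cells is \textit{harmonic}: its average over any one cell, with the others fixed, is zero.

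Let $P$ and $Q$ be the orthogonal projections which average over the permutations of $F$ that preserve all rows and all columns, respectively. For a full square, their product is the square lattice shuffle, see \cite{Hastad,Shang}. We need a bound for each level and for every regular $F$.

\begin{lemma}\label{lem:eig}
Let $D$ be a fixed positive integer and let $F$ be regular. On a module $V_\lambda$ of level $d$, the norm of $QP$ is at most $O(\theta)^{\min(d,D)}$.
\end{lemma}
\begin{proof}
Put $d_0=\lceil\log^4k\rceil$. First let $1\le d\le d_0$, and take $f=Pf$ and $g=Qg$ in $V_\lambda$. The operator $\sum_{|S|=d}\Pi_S$ is central, so it is a positive scalar on $V_\lambda$. By the Cauchy--Schwarz inequality, it suffices to bound the correlation of $\phi=\Pi_Sf$ and $\psi=\Pi_Sg$. These are harmonic, $\phi$ depends only on the rows of the $d$ cells, and $\psi$ only on their columns. If $d>D$, we condition on $d-D$ of the cells and delete them from $F$, which stays regular. So we can assume that $d\le D$.

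Let $z_1,\ldots,z_d$ be independent uniform cells of $F$, with rows $a=(a_i)$ and columns $b=(b_i)$. Let $\iota$ be the indicator of the event that they are distinct. Both $w=\EE[\iota\mid a]$ and $w'=\EE[\iota\mid b]$ are $1-o(1)$ everywhere. As $\phi$ is harmonic, $\iota\phi$ has mean zero in each $z_i$. Hence, $\hat\phi=w\phi$ has mean zero in each $a_i$, and $\hat\psi=w'\psi$ has mean zero in each $b_i$. For $J\subseteq[d]$, let $K^J$ be the quotient $\iota/(ww')$ formed for the subtuple $z_J$, and put $K_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}K^J$. Then
\[
\EE[\iota\phi\psi]=\sum_{I\subseteq[d]}\EE[\hat\phi\hat\psi K_I].
\]
If some cell of $z_I$ shares no line with another cell of $z_I$, then the terms of $K_I$ cancel in pairs. So $|K_I|=O(1_E+1_{E'})$, where $E$ is the event that at least half of the cells of $z_I$ share their row with another one, and $E'$ is the same event for columns. We have $\Pr(E\mid b)=O(s^{-|I|/4})$ and $\Pr(E'\mid a)=O(s^{-|I|/4})$. Let $\Phi(a_I)$ and $\Psi(b_I)$ be the $L^2$-norms of $\hat\phi$ and $\hat\psi$ in the coordinates outside $I$. Integrating over these coordinates first, and using that $\EE[\Phi\Psi1_E]\le\|\Phi\|\,\|\Psi1_E\|$, we find
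\[
|\EE[\hat\phi\hat\psi K_I]|\le O(\theta)^{d-|I|}\,\EE[\Phi\Psi|K_I|]=O\big(\theta^{d-|I|}s^{-|I|/8}\big)\|\hat\phi\|\,\|\hat\psi\|.
\]
As $s^{-1/8}\le\theta$, this settles the case $d\le d_0$.

Now let $d>d_0$ and $f=Pf\in V_\lambda$. Distribute the columns at random into $t=\lceil\log^2k\rceil$ groups. This shows that $F$ splits into strips $F_1,\ldots,F_t$, in each of which any two rows have at least $2u$ common columns, for an integer $u=\Theta(s/t)$. Let $P_j$ and $Q_j$ be the row and column projections of $F_j$. Choose $U_j\subseteq F_j$ with $u$ cells in each row. For $U\subseteq F$, let $A_U$ be the average over $\Sym(U)$.

Consider an involution $\alpha$ of $U_j$. To each of its transpositions between two different rows we can greedily assign a common column of these rows in $F_j$, without using a cell twice. Hence, the product of these transpositions is conjugate, under a row permutation of $F_j$, to a column permutation of $F_j$. For $h=P_jh$ this gives $\|h-\alpha h\|\le2\|h-Q_jh\|$. Every permutation of $U_j$ is a product of two involutions, so $\|h-A_{U_j}h\|\le4\|h-Q_jh\|$. In other words,
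\[
0\preceq P_jQ_jP_j\preceq\tfrac{15}{16}P_j+\tfrac1{16}P_jA_{U_j}P_j.
\]
Operators from different strips commute, so we can multiply these inequalities and obtain
\[
\|Qf\|^2\le\|Q_1\cdots Q_tf\|^2\le(15/16)^t\|f\|^2+\max_j\|A_{U_j}f\|^2.
\]
For a suitable $m'=\Theta(m/t)$, a uniformly random $m'$-set $U\subseteq F$ has at most $u$ cells in every row with probability at least $1/2$. In this case a row permutation maps $U$ into $U_j$. Thus, $\|A_{U_j}f\|^2\le2\langle f,\EE[A_U]f\rangle$.

The operator $\EE[A_U]$ is central. By taking traces and using the branching rule, its eigenvalue on $V_\lambda$ is the probability that $1,\ldots,m'$ lie in the first row of a random standard tableau of shape $\lambda$. Let $\ell+1$ be the $(d_0+1)$th smallest entry outside the first row, and condition on the shape $(\ell-d_0,\mu)$ filled by $1,\ldots,\ell$. The subtableau on this shape is uniform, and we can assume that $\ell\ge m'+d_0$. Let $f^\mu$ be the number of standard tableaux of shape $\mu$. At most $\binom{\ell-m'}{d_0}f^\mu$ subtableaux have $1,\ldots,m'$ in the first row, while $\binom{\ell-d_0}{d_0}f^\mu$ have $1,\ldots,d_0$ there. So the eigenvalue is at most $\exp(-d_0(m'-d_0)/m)$. Altogether, $\|Qf\|\le\exp(-\Omega(\log^2k))\|f\|$.
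\end{proof}

As in the work of Keller, Lifshitz, Minzer and Sheinfeld on permutations \cite{KLMS}, we combine this with the following level-$d$ inequality \cite{KLM}. Here $h^{=d}$ is the part of degree $d$ in the Efron--Stein decomposition.

\begin{theorem}[Keller, Lifshitz, Marcus (2023)]\label{thm:klm}
There is a constant $c_1$ with the following property. Let $h$ be a $0$-$1$-function with mean $\alpha$ on a power of a finite probability space. Let $\tau>1$ and $1\le d\le\frac14\log(1/\alpha)$. Suppose that for all $j\le d$, fixing any $j$ coordinates leaves a function of mean at most $\tau^j\alpha$. Then $\|h^{=d}\|^2\le\alpha^2(c_1\tau^2\log(1/\alpha)/d)^d$.
\end{theorem}

The factors of the space may be different, as we can replace each of them by the product of all. Also, $h$ may take rational values in $[0,1]$. To see this, take a common denominator $M$, add $d+1$ uniform coordinates modulo $M$, and use the indicator of the event that the residue of their sum is less than $Mh$.

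\begin{lemma}\label{lem:mix}
Let $C>0$ be fixed. Let $U\subseteq V$ be partitioned into sets $T$, each with a regular set $F_T\subseteq R_T\times R'_T$ of $|T|$ cells. Let $\sigma$ map each $T$ to $F_T$ by independent uniform bijections, and write $\sigma(v)=(x(v),y(v))$. Let $Y$ and $Z$ be sets of words with $\Pr(x\in Y)\ge k^{-C}$ and $\Pr(y\in Z)\ge k^{-C}$. Suppose that $x$ given $x\in Y$, and $y$ given $y\in Z$, are $(1,\theta^{-1/4})$-spread for the palettes $R_T$ and $R'_T$. Then $\Pr(x\in Y,\ y\in Z)>0$.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the indicators of the two events, scaled to have mean $1$. The space of functions of $\sigma$ splits into tensor products of modules $V_\lambda$. The level of such a product is the sum of the levels of its factors, and we write $f_d$ for the part of $f$ of level $d$. We claim that for fixed $d$,
\begin{equation}\label{eq:level}
\|f_d\|^2=O(\theta^{-1/2}\log k)^d.
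\end{equation}
We pass to a product space by a coupling, a method from \cite{FKLM,KL}. Each point $v\in T$ picks an independent uniform cell $z_v\in F_T$. Each picked cell of $F_T$ is given to a uniformly random point of $T$ which picked it. The other points of $T$ get the unpicked cells of $F_T$ in a random order. The result is a uniform $\sigma$. Put $(\Lambda f)(z)=\EE[f(\sigma)\mid z]$.

For bounded $|S|$, spreadness and regularity give $\EE[f\mid\sigma_S]\le O(\theta^{-1/4})^{|S|}$. Given $z_S$, the law of $\sigma$ is invariant under the permutations of each $T\setminus S$. So $\EE[\Lambda f\mid z_S]$ satisfies the same bound. Let $\Gamma$ be the projection onto the functions of $z$ of degree at most $d$. Theorem \ref{thm:klm}, applied to $k^{-\lceil C\rceil}\Lambda f$, gives $\|\Gamma\Lambda f\|^2=O(\theta^{-1/2}\log k)^d$.

The positive semidefinite operator $\Lambda^*\Gamma\Lambda$ commutes with all $\Sym(T)$ and $\Sym(F_T)$, so it is a scalar on each module. For \eqref{eq:level} it remains to show that this scalar is $\Omega(1)$ on a module of level $d$. Such a module contains a harmonic function $h\ne0$ of $\sigma_S$, where $|S|=d$. Condition on a value of $z_S$ without repetitions inside any $T$; almost all values are of this kind. With probability at least $4^{-d}$, all points of $S$ keep their cells. Otherwise, the points of $S$ which lose their cells receive uniformly random distinct cells outside $z_S$. Let $v\in T$ be one of them. By harmonicity, the average of $h$ over the cell of $v$ is $O(1/|T|)$ times a sum of at most $d$ values of $h$, in which $v$ has a cell lost by a point of $S$. For random $z_S$, the argument of each of these values is uniform. So these cases contribute $o(\|h\|)$ in norm, and $\|\Gamma\Lambda h\|\ge\|\EE[h\mid z_S]\|\ge5^{-d}\|h\|$. This shows \eqref{eq:level}, and the same bound holds for $g$.

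Fix $D$ with $\theta^D\le k^{-C-1}$. The function $f$ is invariant under row permutations and $g$ under column permutations. Also, $\|f\|^2,\|g\|^2\le k^C$. Applying Lemma \ref{lem:eig} to each tensor factor, we find
\[
\langle f,g\rangle\ge1-\sum_{d=1}^{D-1}O(\theta^{1/2}\log k)^d-O(\theta)^Dk^C>0.\qedhere
\]
\end{proof}

\section{The Cross-Intersection Theorem}\label{sec:cross}

\subsection{Proof of Theorem \ref{thm:cross}}\label{sec:spread}

In this subsection, $x$ and $y$ are independent random words on $U$ with palettes $R_v$ and $R'_v$, and $1\le L\le\theta^{-2}$. Some cells may be \textit{blocked}. We require for every $v$ that each row has at most $\theta^{10}|R'_v|$ blocked cells in the columns $R'_v$, and that each column has at most $\theta^{10}|R_v|$ blocked cells in the rows $R_v$.

A \textit{site} is a point or a pair of points of $U$. There is a \textit{collision} at a pair if both words join it, and at a point $v$ if $(x(v),y(v))$ is blocked. A pair is \textit{$\eta$-critical} for $x$ if $x$ joins it with probability at least $\eta$. A point $v$ is $\eta$-critical for $x$ if some set of at most $\theta^{10}|R_v|$ symbols contains $x(v)$ with probability at least $\eta$. In both cases we call the event in question a \textit{witness}. If a site is not $\eta$-critical for $y$, then for each value of $x$ a collision at this site has probability less than $\eta$.

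We use the following observation twice. For a bounded number of events $E_i$,
\begin{equation}\label{eq:few}
\text{if any $j$ of them hold together with probability $o(1)$, then }\sum_i\Pr(E_i)\le j.
\end{equation}

\begin{lemma}\label{lem:crit}
Let $C$ and $\eta'>0$ be fixed, and let $y$ be $(k^C,L)$-spread.
\begin{enumerate}[(a)]
\item Only $O(1)$ sites are $\eta'$-critical for $y$.
\item There is an $\eta>0$, depending only on $C$ and $\eta'$, with the following property. Suppose that every collision has probability at most $\eta$, and reveal any function of $x$. Then with probability at least $0.9$, every collision has conditional probability at most $\eta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The witnesses of $j$ points hold together with probability at most $k^C(L\theta^{10})^j$. Any $j^2$ pairs contain a forest with $j$ edges, so they are all joined with probability at most $k^CL^{2j}k^{-j/2}$. Both bounds are $o(1)$ for a large constant $j$, and (a) follows from \eqref{eq:few}. In (b) only the $\eta'$-critical sites of $y$ matter, and we apply Markov's inequality to each of them.
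\end{proof}

The next proof uses the peeling procedure behind density-restoring partitions \cite{GPW} and spread approximations \cite{KZ}.

\begin{lemma}\label{lem:reg}
For all $C,c>0$ there are $C',\eta>0$ with the following property. Let $x$ and $y$ be $(k^C,L)$-spread, let every collision have probability at most $\eta$, and let $\tau\ge k^cL^2$. Then there are a set $S$ of at most $C'$ points, an event $E$ for $x$ and an event $E'$ for $y$, both of probability at least $k^{-C'}$, such that given $E$ and $E'$:
\begin{enumerate}[(a)]
\item $x_S$ and $y_S$ are determined, and they place $S$ in distinct unblocked cells;
\item $x$ and $y$ are $(1,\tau)$-spread on $U\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the sure events and $S=\emptyset$, and let $x$ and $y$ move in turn. We describe a move of $x$. Let $S_0$ be the set added to $S$ in the previous move, if any. Split $E$ according to $x_{S_0}$, and discard the parts of probability less than $\frac1{10}\Pr(E)/\prod_{v\in S_0}|R_v|$. Cut each remaining part $E_0$ into pieces as follows. While the uncut rest $E_1$ has probability at least $\Pr(E_0)/10$, take a largest set $S_1\subseteq U\setminus S$, possibly empty, for which some $\rho$ satisfies
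\[
\Pr(x_{S_1}=\rho\mid E_1)\ge\prod_{v\in S_1}\frac{\tau}{|R_v|},
\]
and cut off the piece $E_1\cap\{x_{S_1}=\rho\}$. By maximality, on this piece $x$ is $(1,\tau)$-spread outside $S\cup S_1$. The pieces cover more than $4/5$ of $E$. We replace $E$ by one of them and add its set $S_1$ to $S$. We stop as soon as a move other than the first adds nothing. Then both words are determined on $S$, and (b) holds.

Suppose that after $i$ moves $x$ has added $j$ points and is fixed on $S'\subseteq S$. Then
\[
100^{-i}\tau^{j}\le\Pr(E)\prod_{v\in S'}|R_v|\le k^CL^{|S|}.
\]
Multiplying by the same inequality for $y$ gives $k^{c|S|}\le100^{2i}k^{2C}$. As $i\le|S|+2$, we obtain $|S|\le2C/c+1$. So for any choice of pieces, the number of moves is bounded, both events have probability $k^{-O(1)}$, and the conditioned words are $(k^{O(1)},L)$-spread.

By Lemma \ref{lem:crit}(b), we can now choose constants $\eta=\eta_0<\eta_1<\cdots<1$, starting from the last, and then the pieces, such that after move $i$ every collision has conditional probability at most $\eta_i$. In the end a collision inside $S$ has probability $0$ or $1$, so it does not occur.
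\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let $x$ and $y$ be uniform among the balanced words which describe members of $Y$ and $Z$. They are $(k^C,e)$-spread by \eqref{eq:arr}. Block no cell. If there is no star as claimed, then every collision has probability less than $\eta$. Apply Lemma \ref{lem:reg} with $\tau=\theta^{-1/4}$. The cells not taken by $S$ form a regular set. So Lemma \ref{lem:mix}, with the single part $T=V\setminus S$, gives an edge between $Y$ and $Z$, a contradiction.
\end{proof}

\subsection{Words Which Avoid a Graph}\label{sec:measure}

A \textit{pattern} is a set of two distinct pairs of points. A \textit{system} $(G,\cP)$ consists of a graph $G$ on $V$ with $N-t$ edges, where $t\ge1$, and a set $\cP$ of at most $10^7t$ patterns. A word \textit{obeys} the system if it joins no edge of $G$ and at most one pair of each pattern. We construct a highly symmetric random balanced word which obeys a given system with constant probability.

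Once and for all, split $[k]$ into $q=3\lceil\theta^{-52}\rceil$ \textit{bands} of size $r+O(1)$, where $r=k/q$. Call $q_0=3\lceil\theta^{-51}\rceil$ of the bands, and their symbols, \textit{special}. The other $q_1=q-q_0$ bands are \textit{ordinary}. There are $\Theta(\theta k)$ special symbols. Group the bands into three sets of symbols $I_1,I_2,I_3$, each made of $q_0/3$ special and $q_1/3$ ordinary bands.

Fix a system. Let $G^+$ be the multigraph formed by $G$ and both pairs of every pattern. It has $O(n)$ edges. Let $H$ be the set of points of degree more than $\Delta=\theta^{-26}$ in $G^+$, so $|H|=O(\theta^{26}n)$. The following lemma is where the exact value of $N$ enters.

\begin{lemma}\label{lem:high}
There is a $(2k,\theta^{-2})$-spread random word on $H$ which joins any given pair with probability $O(k/t)$ and always has the following properties. It obeys the edges and patterns inside $H$. It uses each symbol $O(\theta^{26}k)$ times. The points with a symbol from any given ordinary band have total degree $O(\theta^{51}n)$ in $G$.
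\end{lemma}
\begin{proof}
Let $K\subseteq H$ be the set of the $O(k)$ points of degree more than $k/2$ in $G^+$. We start with the partition of $K$ into singletons and merge classes until at most $k$ are left. Two classes are \textit{compatible} if merging them joins no edge of $G$ and completes no pattern. If more than $N-t/2$ pairs of classes are incompatible, we abort. Otherwise we merge a uniformly random compatible pair. With $m\ge k+1$ classes, the number of choices is at least
\[
M_m=\binom m2-N+\frac t2\ge(m-k-1)k+\frac t2>0.
\]
Put $p=\sum_{m=k+2}^{|K|}1/M_m=O(k^{-1}\log(en/t))$. Then $p=O(k^{-1}\log k)$ and $p=O(k/t)$. A given pair is joined before the last merge with probability at most $p$, and in the last merge with probability at most $2/t$. An edge of $G$ or a pattern makes at most one pair of classes incompatible, and a pattern does so only if two of its points already share a class. So we abort only if more than $t/2$ patterns have two such points before the last merge. By Markov's inequality this has probability $O(p)=o(1)$.

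Let $S_1,\ldots,S_c\subseteq K$ be disjoint non-empty sets of size at most $b$, and let $j=\sum(|S_i|-1)\ge1$. Suppose that they end up inside $c$ distinct classes, one for each set. Then $j$ merges unite two classes which meet the same $S_i$, and at least $j-1$ of them precede the last merge. In each step there are at most $bj$ such pairs of classes. So this event has probability at most
\begin{equation}\label{eq:merge}
(bjp)^{j-1}/(j-1)!=O(bp)^{j-1}.
\end{equation}
For $b=\lceil\log k\rceil$, the expected number of $b$-sets inside a class is therefore $O(\log k)^b$. A class with $\log^3k$ points contains at least $(b^{-1}\log^3k)^b$ such sets. Hence, with probability $1-o(1)$ all classes are smaller than $\log^3k$. We abort if they are not.

Give the classes distinct uniformly random symbols. Then give each point of $H\setminus K$ in turn a uniformly random symbol not yet used on its neighbors in $G^+$. There are at least $k/2$ choices. With overwhelming probability each symbol is used $O(\theta^{26}k)$ times, and otherwise we abort. Condition on not aborting. The word obeys the system inside $H$ and joins any given pair with probability $O(p+1/t+1/k)=O(k/t)$. By \eqref{eq:arr} and \eqref{eq:merge} with $b=\log^3k$, it is $(2k,\log^5k)$-spread.

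Finally, let the weight of a symbol be the total degree in $G$ of its points. Rename the symbols by a permutation which is uniform among those that send the heaviest symbols (with ties broken in a fixed way) onto the special ones. Then each ordinary symbol has weight $O(k/\theta)$, which gives the last property. A word $\rho$ with $c$ distinct symbols arises from at most $k^c$ words, from each with probability $O(1/(\theta k))^c$. So the result is $(2k,O(\theta^{-1}\log^5k))$-spread.
\end{proof}

Call a component of $G$ \textit{small} if it has at most two points. As $G$ has at least $n-N$ components, at least $n-3N/2=n/4-O(k)$ of them are small. Let $W$ be a union of small components, disjoint from $H$, with $|W|=\theta^{25}n+O(1)$. By averaging, we can choose $W$ such that it meets only $O(\theta^{25}t)$ patterns. With respect to a fixed order of $V$, let $B$ consist of the least point of each small component disjoint from $H\cup W$. Then $|B|\ge n/5$. Let $A=V\setminus(H\cup W\cup B)$.

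Define a distribution $\pi$ on $[k]$ as follows. With probability $\frac{q_0}{q}\cdot\frac{|A|+|B|}{|B|}$ take a uniform special band, otherwise take a uniform ordinary band, and then take a uniform symbol from this band. Thus
\begin{equation}\label{eq:w}
\pi(a)=\frac{w(a)+O(\theta)}{k},\qquad\text{where } w(a)=\begin{cases}n/|B|&\text{if $a$ is special,}\\1&\text{otherwise.}\end{cases}
\end{equation}
We generate a word $x$ in four steps.
\begin{enumerate}[(1)]
\item Choose $x_H$ as in Lemma \ref{lem:high}.
\item Assign ordinary bands to the points of $A$, uniformly at random subject to the following condition: each point of $A$ avoids the bands of its $G$-neighbors in $A\cup H$.
\item Give each $v\in B$ a \textit{label} $g\in\{1,2,3\}$. If $v$ has a neighbor in $G$, then $I_g$ is the set containing the band of this neighbor. Otherwise $g$ is uniform. Then, independently, each point of $A$ gets a uniform symbol from its band, and each point of $B$ with label $g$ gets a symbol from $\pi$ conditioned on $[k]\setminus I_g$.
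\item List in increasing order the $|W|$ symbols which are missing for a balanced word. Use a fixed split of $W$ into two halves such that each edge of $G$ in $W$ goes across. Arrange the first half of the list at random on one half of $W$, and the rest on the other.
\end{enumerate}

We claim that with overwhelming probability each symbol is missing $(1+o(1))\theta^{25}k$ times after step (3). In step (2), given the bands of any other points, a point gets a given ordinary band $J$ with probability at most
\begin{equation}\label{eq:band}
1/(q_1-\Delta)=(1+O(\theta^{26}))/q_1.
\end{equation}
Reveal the bands one by one. If no neighbor of the next point is known to lie in $J$, then by \eqref{eq:band} none of them does with probability $1-O(\theta^{26})$. So the point gets $J$ with probability at least $(1-O(\theta^{26}))/q_1$. With overwhelming probability, this applies to all but $O(\theta^{51}n+\Delta n/q)=O(\theta^{26}n)$ points. Hence, $J$ receives $(|A|+O(\theta^{26}n))/q_1$ points of $A$. By the choice of $\pi$, each symbol is then used $(|A|+|B|)/k+O(\theta^{26}k)$ times outside $W$, and the claim follows.

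We condition on the event in the claim, which depends only on the symbol counts outside $W$. Let $\nu$ be the resulting law of the balanced word $x$ together with its labels. We call it the \textit{measure of the system}. Before this last conditioning, the pairs (symbol, label) of the points of $B$ are independent. The symbol has law $\pi$, and the label is uniform among the two $g$ for which $I_g$ does not contain the symbol.

Call a set of points \textit{closed} if it contains $H\cup W$ and every small component of $G$ which it meets.

\begin{lemma}\label{lem:nu}
The measure $\nu$ has the following properties.
\begin{enumerate}[(a)]
\item The word $x$ is $(k^2,\theta^{-2})$-spread.
\item It obeys the system with probability $\Omega(1)$.
\item The probability of an outcome does not change if we exchange the symbols of two points of $B$ with the same label, or of two points of $A\cup B$ whose symbols lie in the same band.
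\item Let $H^*$ be closed. Apart from exceptional values of total probability $k^{-\omega(1)}$, each value $\xi$ of $x_{H^*}$ has the following property. For any fixed $X\subseteq V\setminus H^*$, given $x_{H^*}=\xi$, with overwhelming probability and up to errors of $k^{1.6}$: each label occurs $|X\cap B|/3$ times on $X\cap B$, and each band $J$ receives $\pi(J)|X\cap B|$ points of $X\cap B$ and at most $(1+O(\theta))|X\cap A|/q$ points of $X\cap A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b) we can ignore the last conditioning. By \eqref{eq:arr}, \eqref{eq:w} and \eqref{eq:band}, given $x_H$, any $j$ further points receive prescribed symbols with probability $O(1/k)^j$. This gives (a).

Together with Lemma \ref{lem:high}, it also shows that a pattern not contained in $H$ is violated with probability $O(1/k^2+1/t)=O(1/t)$. So with probability $1-o(1)$ no pattern which meets $W$ is violated. An edge of $G$ can be joined only if it lies in $W$ and both its points receive the symbol in the middle of the list. This has probability $O(1/k^2)$ for each edge, and $o(1)$ in total. For the remaining patterns, condition on $x_H$, the bands in step (2) and the labels. Now the $i$th pattern is violated with some probability $p_i=O(1/r)$, and independently of all but $4\Delta$ others. By the local lemma \cite[Lemma 5.1.1]{AS} with the weights $2p_i$, none is violated with probability at least $\prod(1-2p_i)\ge\exp(-4\sum p_i)$. As $\EE\sum p_i=O(1)$, Jensen's inequality gives (b).

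The exchanges in (c) keep the bands of $A$, the labels, the probability of the choices in step (3), and the list in step (4). This shows (c).

For (d), first condition only on the symbols on $H^*\setminus W$ in steps (1) to (3). As $H^*$ is closed, this does not affect the points of $B\setminus H^*$, and \eqref{eq:band} still holds on $A\setminus H^*$. So each estimate fails with probability at most $2\exp(-k^{1.2})$. The word $x_W$ determines the list in step (4), and given this list it is independent of everything else. Call $\xi$ exceptional if its list has conditional probability less than $k^{-2k}$. There are at most $(k+1)^k$ lists, so the exceptional values have total probability $k^{-\omega(1)}$. For any other $\xi$, the failure probabilities grow by a factor of at most $k^{2k}$.
\end{proof}

\subsection{The Relative Version}

\begin{theorem}\label{thm:rel}
Let $\nu_1$ and $\nu_2$ be the measures of two systems $(G_1,\cP_1)$ and $(G_2,\cP_2)$ with $G_1\subseteq G_2$. Let $Y_1$ and $Y_2$ be sets of balanced words with $\nu_i(Y_i)\ge k^{-8}$. Suppose that every pair is joined with probability at most $k^{-1/2}$ under at least one of $\nu_1(\,\cdot\mid Y_1)$ and $\nu_2(\,\cdot\mid Y_2)$. Then some word in $Y_1$ is orthogonal to some word in $Y_2$.
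\end{theorem}

We first place the few points on which the measures have no symmetry. Then we divide the remaining cells into regular sets and apply Lemma \ref{lem:mix}. The first task needs the following result from \cite{FKNP}, which builds on \cite{ALWZ}.

\begin{theorem}[Frankston, Kahn, Narayanan, Park (2021)]\label{thm:fknp}
There is a constant $c_2$ with the following property. Let $Z$ be a random $m$-subset of a finite set with $\Pr(S\subseteq Z)\le p^{|S|}$ for all $S$. Select each element independently with probability at least $c_2p\log m$. Then the selected set contains a possible value of $Z$ with probability tending to $1$ as $m\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:core}
Let $|U|=\Theta(\theta^{25}n)$. Let $x$ and $y$ be independent $(k^{11},\theta^{-2})$-spread words on $U$, and suppose that each pair is joined by both with probability $o(1)$. Then $x$ and $y$ have orthogonal possible values whose cells meet each line in at most $\theta^{10}|J|$ of the positions of any band $J$.
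\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:reg} with $\tau=\theta^{-5}$ and no blocked cells, and condition on its events. Put $U'=U\setminus S$ and $m=|U'|$. For $v\in U'$, let the lists $L_v$ and $L'_v$ contain each symbol independently with probability $\theta^{-6}/k$. By Theorem \ref{thm:fknp} on the ground set $U'\times[k]$, with probability $1-o(1)$ some possible value of $x$ has $x(v)\in L_v$ for all $v\in U'$. The same holds for $y$ and the lists $L'_v$.

With probability $1-o(1)$, in each of the two families every list has at most $2\theta^{-6}$ symbols and every symbol lies in at most $2\theta^{-6}m/k$ lists. Assume this. Treat the cells of $S$ as fixed rectangles with one-element lists. Then each list meets at most $\delta=O(\theta^{-12}m/k)$ lists of its family, and $\delta^2=O(\theta m)$. Call a permutation $\alpha$ of $U'$ \textit{good} if the rectangles $L_v\times L'_{\alpha(v)}$ and the cells of $S$ are pairwise disjoint.

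We use the switching of Sauer and Spencer \cite{SS}. Given any $\alpha$ and $v$, exchange $\alpha(v)$ and $\alpha(u)$. For all but $O(\delta^2)=o(m)$ choices of $u$, neither of the two new rectangles meets any other. Repeating this shows that good permutations exist. It also shows that a uniform good permutation takes $j\le m/4$ prescribed values with probability at most $(2/m)^j$. Indeed, a good permutation with these $j$ values can be switched at the last one in at least $m/2$ ways which keep the other values, and it can be recovered from the result.

Fix a row $a$ and a band $J$. There are $O(\theta^{-12}m^2|J|/k^2)=O(\theta^{13}m|J|)$ pairs $(v,u)$ with $a\in L_v$ and $L'_u\cap J\ne\emptyset$. So at least $j$ of them satisfy $\alpha(v)=u$ with probability at most $O(\theta^{13}|J|)^j/j!$. This is $k^{-\omega(1)}$ for $j=\lceil\theta^{11}r\rceil$. The same holds for columns. Hence, there is a good $\alpha$ for which fewer than $j$ rectangles meet any given line in any given band. Choose such an $\alpha$ as a function of the lists, and take the identity if our assumption on the lists fails.

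Let $\sigma$ be an independent uniform permutation of $U'$, and give $v$ the lists $L_{\sigma(v)}$ and $L'_{\alpha(\sigma(v))}$. Each of $\sigma$ and $\alpha\sigma$ is uniform and independent of the lists. So each of the two new families has the original distribution, and with probability $1-o(1)$ both contain a possible value of their word. These two values are as required.
\end{proof}

For the second task we use two kinds of \textit{types} $T$, each with a rectangle $R_T\times R'_T$. There is a \textit{narrow} type for each product $J\times J'$ of two bands, and a \textit{wide} type for each of the nine products $([k]\setminus I_g)\times([k]\setminus I_h)$.

\begin{lemma}\label{lem:tomo}
Let $\beta\in[1/6,1]$, and let $w_1,w_2\colon[k]\to[1,5]$ be equal to $1$ on the ordinary symbols. Let $\phi\colon[k]^2\to[0.01,0.9]$ have a constant value $\phi_T$ on the rectangle of each narrow type $T$. Suppose that along every line
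\begin{equation}\label{eq:l1}
\sum|1-\phi(a,b)-\beta w_1(a)w_2(b)|=O(\theta k).
\end{equation}
Let each line have $O(\theta r)$ blocked cells in each band. For each type $T$, prescribe integers $m_T(a)$, $a\in R_T$, and $m'_T(b)$, $b\in R'_T$, with the same total. Suppose that the numbers prescribed for each line add up to its number of unblocked cells, and that
\begin{align}
m_T(a),\ m'_T(b)&=(\phi_T+O(\theta))r&&\text{for narrow $T$,}\label{eq:narrow}\\
m_T(a)=(\beta w_1(a)/6+O(\theta))k,\quad m'_T(b)&=(\beta w_2(b)/6+O(\theta))k&&\text{for wide $T$.}\label{eq:wide}
\end{align}
Then the unblocked cells can be partitioned into regular sets $F_T\subseteq R_T\times R'_T$ with the prescribed line sums.
\end{lemma}
\begin{proof}
Independently, mark each cell $(a,b)$ as narrow with probability $\phi(a,b)$ and as wide otherwise, and give it uniform labels $g$ and $h$ with $a\notin I_g$ and $b\notin I_h$. This assigns a type to each cell. Put $s=r$ for narrow types and $s=k$ for wide types.

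The expected matrix of a narrow type is constant. By \eqref{eq:l1}, that of a wide type differs from the rank one matrix $\beta w_1(a)w_2(b)/4$ by a matrix with absolute line sums $O(\theta s)$, so with norm $O(\theta s)$. With overwhelming probability, the deviation from the expectation has norm $O(\sqrt s)$, as its entries are independent and bounded. Hence, we can fix an outcome in which all types are regular and all line sums are within $O(\theta s)$ of their targets. Both facts survive $O(\theta s)$ changes in each line of the rectangle, so we can delete the blocked cells. We now correct the line sums in three stages.
\begin{enumerate}[(1)]
\item Treat each narrow rectangle separately. Correct its row sums by changing the marks of single cells. Then correct its column sums by exchanging the marks of two cells in one row, one in a column with a surplus and one in a column with a deficit. Afterwards each line has the right number of wide cells.
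\item Correct the number of wide cells with each first label $g$. In each row only two labels are allowed, and we change the labels of single cells. Then correct the columns by exchanging the first labels of two wide cells in one row. First correct label $1$ by exchanges with label $2$ in the rows $I_3$, then label $2$ by exchanges with label $3$ in the rows $I_1$.
\item For each $g$, correct the second labels of the wide cells with first label $g$ as in (2), with the roles of rows and columns interchanged.
\end{enumerate}
Each step corrects one or two lines and has to choose a crossing line. We can assume that the initial outcome offers $\Omega(s)$ suitable crossing lines for every possible step, as this holds with overwhelming probability. Among those in which the relevant cells are still untouched, we take one that has been used least in the current round of corrections. A round has $O(\theta s^2)$ steps. By induction, every line is changed $O(\theta s)$ times and $\Omega(s)$ choices always remain. Stage (1) changes $O(q\theta r)=O(\theta k)$ cells in each full line. So all types stay regular.
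\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
We add an index $i$ to the objects of Section \ref{sec:measure} for the $i$th system, and write $x$ and $y$ for the words of $\nu_1$ and $\nu_2$. Let $H^*$ be the smallest set which contains $H_1\cup W_1$ and is closed for the second system. Then $|H^*|=\Theta(\theta^{25}n)$. As $G_1\subseteq G_2$, we have $B_2\setminus H^*\subseteq B_1$. Put $U=V\setminus H^*$. Split $B_2\setminus H^*$ into a set $B'$ of $\lfloor n/50\rfloor$ points and a set $B^*$. Then $|B^*|=(\beta+O(\theta))n$, where $\beta=|B_2|/n-1/50\ge0.18$.

\medskip\noindent\textit{Step 1: Frames.}
An outcome of $\nu_i$ divides $U$ into \textit{classes}. The points of $B^*$ with label $g$ form a class with palette $[k]\setminus I_g$. The points of $U\setminus B^*$ with a symbol from the band $J$ form a class with palette $J$. The \textit{frame} of the outcome consists of its symbols on $H^*$, all its labels, its classes, and the multiset of symbols on each class. By Lemma \ref{lem:nu}(c), given the frame, these multisets are arranged uniformly and independently.

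Call a frame of $\nu_i$ \textit{typical} if the following holds for every symbol $a$. It is used $O(\theta k)$ times on $H^*$. It is used $(\beta w_i(a)/2+O(\theta))k$ times on each of the two classes in $B^*$ which allow it. Its band receives $(w_i(a)/50+O(\theta))rk$ points of $B'$. By Lemma \ref{lem:nu}(a) and \eqref{eq:w}, the frame is typical with overwhelming probability. In a typical frame, the class of the band of $a$ contains $a$ exactly
\begin{equation}\label{eq:count}
(1-\beta w_i(a)+O(\theta))k=\Theta(k)
\end{equation}
times. So given a typical frame, the word is $(1,O(1))$-spread on $U$ for the palettes above.

Call a frame \textit{rich} if it is typical and $Y_i$ has probability at least $k^{-9}$ given the frame. Under $\nu_i(\,\cdot\mid Y_i)$ the frame is rich with probability $1-o(1)$. Let $\eta>0$ be a constant which is small enough for the applications of Lemmas \ref{lem:crit} and \ref{lem:reg} in Step 5. The \textit{critical sites} of a rich frame are the sites of $U$ which are $\eta$-critical for the word conditioned on this frame and on $Y_i$. Other frames have no critical sites. By Lemma \ref{lem:crit}(a), the number of critical sites of a frame is at most some constant $\ell$.

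\medskip\noindent\textit{Step 2: Separating the critical sites.}
Suppose that under $\nu_1(\,\cdot\mid Y_1)$ some site is critical with probability at least $1/(4\ell)$. Then add its points to $H^*$, take the closure, remove the new points from $U$, $B'$ and $B^*$, and repeat.

This stops after $O(1)$ rounds. To see this, let $E_j$ be the event that the site chosen in round $j$ is critical for the frame of that round and that its witness, fixed for each frame, holds. Given $Y_1$, it has probability at least $\eta/(4\ell)$. Given only the frame of round $j$, it has probability $O(\theta^{10})$. The frame of the next round determines both this frame and $E_j$. So given $Y_1$, any $m$ of these events hold together with probability at most $k^8O(\theta^{10})^m$, and \eqref{eq:few} bounds the number of rounds. In particular, the estimates of Step 1 remain valid.

Now independent frames from $\nu_1(\,\cdot\mid Y_1)$ and $\nu_2(\,\cdot\mid Y_2)$ are both rich and have no common critical site with probability at least $1/2$. Assign each site uniformly at random to side $1$ or side $2$. Let $Y_i'$ be the event that the word lies in $Y_i$, its frame is rich, and all critical sites of its frame belong to side $i$. For some assignment,
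\[
\nu_1(Y_1'\mid Y_1)\,\nu_2(Y'_2\mid Y_2)\ge4^{-\ell}/2.
\]
Fix such an assignment.

\medskip\noindent\textit{Step 3: Placing $H^*$.}
Remove from $Y'_i$ all outcomes whose restriction $\xi$ to $H^*$ satisfies $\nu_i(Y'_i\mid\xi)<k^{-9}$. For $i=2$, also remove those for which $\xi$ is exceptional in Lemma \ref{lem:nu}(d). The remaining events have probability $\Omega(\nu_i(Y_i))$. Conditioned on them, the two words are $(k^{11},\theta^{-2})$-spread on $H^*$, and each pair is joined by both with probability $O(k^{-1/2})$. Lemma \ref{lem:core} gives orthogonal possible values $\xi_1$ and $\xi_2$ on $H^*$. We block their cells. As all palettes are unions of bands, this is allowed in Section \ref{sec:spread}.

\medskip\noindent\textit{Step 4: Choosing the frames.}
Fix any frame from $Y_1'$ which extends $\xi_1$. Apply Lemma \ref{lem:nu}(d) to $\nu_2$, with $X$ running over the classes of this frame. As $\nu_2(Y'_2\mid\xi_2)\ge k^{-9}$, some frame from $Y_2'$ extends $\xi_2$ and satisfies all these estimates. Fix it as well.

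The two partitions of $U$ into classes have a common refinement, whose parts we identify with the types $T$. Each wide type contains a fraction $1/3+O(\theta)$ of both classes in which it lies. For a narrow type put $\phi_T=|T|/r^2$, and define $\phi(a,b)$ accordingly. The points of $B_2$ in the band classes are those of $B'$, and $y$ has no special symbol on $A_2$. So \eqref{eq:w}, \eqref{eq:count} and typicality give, up to errors $O(\theta)$,
\begin{align*}
w_1(a)/50\le\phi(a,b)&\le1-\beta w_1(a)&&\text{if $b$ is ordinary,}\\
\phi(a,b)&=w_1(a)w_2(b)/50&&\text{if $b$ is special.}
\end{align*}
In particular, $0.01\le\phi\le0.9$. For special $b$ we have $w_2(b)/50=1-\beta w_2(b)$. Hence,
\[
1-\phi(a,b)-\beta w_1(a)w_2(b)\ge-O(\theta)
\]
unless both $a$ and $b$ are special, which concerns $O(\theta k)$ cells in each line. By \eqref{eq:count} for both frames, the left hand side has sum $O(\theta k)$ along every line. This shows \eqref{eq:l1}.

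\medskip\noindent\textit{Step 5: Placing $U$.}
Take $x$ and $y$ independent, conditioned on their frames and on $Y_1$ and $Y_2$. No site is critical for both frames, so every collision in $U$ has probability less than $\eta$. The \textit{profile} of a word records how often each symbol occurs on each type. Given only the frames, the profiles of $x$ and $y$ satisfy \eqref{eq:narrow} and \eqref{eq:wide} with overwhelming probability. As the frames are rich, this remains true given $Y_1$ and $Y_2$. Moreover, with probability $1-o(1)$ the profile is such that $Y_i$ has probability at least $k^{-10}$ given the frame and the profile.

Using Lemma \ref{lem:crit}(b) once for each word, we fix two such profiles for which all collision probabilities stay below the constant required in Lemma \ref{lem:reg}. The conditioned words are $(k^{10},O(1))$-spread. Lemma \ref{lem:reg} with $\tau=\theta^{-1/4}$ places a bounded set $S$ in distinct unblocked cells. We block these cells too and remove $S$ from the types. The profiles change by $O(1)$. As both words are balanced, the profiles add up to the number of unblocked cells in each line.

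So Lemma \ref{lem:tomo} partitions the unblocked cells into regular sets $F_T$ whose row sums are the profile of $x$ and whose column sums are the profile of $y$. For uniform bijections $T\to F_T$, the row word and the column word are uniform among the words with these profiles. Among them, the words allowed by the events from Lemma \ref{lem:reg} have density $k^{-O(1)}$ and are $(1,\theta^{-1/4})$-spread. By Lemma \ref{lem:mix}, some choice of bijections gives an allowed row word and an allowed column word. Together with the symbols on $H^*\cup S$, these are orthogonal words in $Y_1$ and $Y_2$.
\end{proof}

\section{The Chromatic Number}\label{sec:chrom}

By Theorem \ref{thm:ms} we only need the lower bound. Suppose that $QI(k^2,k)$ has a proper coloring with fewer than $N$ colors, and view it as a coloring of the balanced words.

Consider any system with its measure $\nu$. By Lemma \ref{lem:nu}(b), for some color the set $Y$ of the words of this color which obey the system has $\nu(Y)\ge k^{-3}$. For a forest $F$ on $V$ with $|F|$ edges, let $Y_F$ be the set of words in $Y$ which join all edges of $F$. Choose $F$ maximal subject to $\nu(Y_F)\ge k^{-3-|F|/2}$. By Lemma \ref{lem:nu}(a),
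\[
\nu(Y_F)\le k^2(\theta^{-4}/k)^{|F|}.
\]
Hence, $|F|\le10$ and $\nu(Y_F)\ge k^{-8}$. We call the set of all pairs which lie inside a component of $F$ a \textit{kernel} of this color. It has at most $\binom{11}{2}=55$ elements. As the words in $Y_F$ obey the system, the kernel contains no edge of $G$ and no pattern. By maximality, each pair outside the kernel is joined with probability less than $k^{-1/2}$ under $\nu(\,\cdot\mid Y_F)$. Since words of the same color are not orthogonal, Theorem \ref{thm:rel} yields:
\begin{equation}\label{eq:meet}
\text{two kernels of the same color, from systems with nested graphs, share a pair.}
\end{equation}
In particular, kernels are not empty.

We now run the following process. At the start $G$ has no edges, and every color is \textit{active} and has an empty list. In each round, $\cP$ is the set of all $2$-subsets of the kernels in the lists of the active colors. We take a kernel for $(G,\cP)$ and append it to the list of its color. If some pair $e$ now lies in $56$ entries of this list, we add $e$ to $G$ and the color ceases to be active.

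We check that the process never gets stuck. By \eqref{eq:meet} and the choice of $\cP$, any two entries in the list of a color share exactly one pair. Each entry meets the first one, so an active color has at most $55^2$ entries, which give fewer than $10^7$ patterns. The graph $G$ has at most one edge for each inactive color. So it has $N-t$ edges, where $t$ exceeds the number of active colors. Thus $(G,\cP)$ is always a system.

Moreover, the new kernel always has an active color. Otherwise, it avoids the edge $e\in G$ which was added for its color. By \eqref{eq:meet} it meets the $56$ entries through $e$, and these are pairwise disjoint outside $e$. So it has at least $56$ elements, which is impossible.

Hence, the process goes on forever. But each round lengthens the list of an active color, and these lists are bounded. This contradiction proves Theorem \ref{thm:main}.

\section{Future Work}\label{sec:future}

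We made no attempt to optimize $k_0$, and the value given by our proof is enormous. The cases $4\le k<k_0$ remain open and will need a different argument. It would also be interesting to know whether in every optimal coloring the color classes lie in the stars of the pairs of a $(k+1)$-set.

For $2\le k\le\ell$, consider the partitions of a $k\ell$-set into $\ell$ blocks of size $k$, where two partitions are adjacent if no pair lies in a block of both \cite{MSS}. The stars on $\ell+1$ points color this graph with $\binom{\ell+1}{2}$ colors. The block through a fixed point gives a homomorphism to the Kneser graph of the $(k-1)$-subsets of a $(k\ell-1)$-set, and so a coloring with $k\ell-2k+3$ colors. We ask whether the smaller of these two numbers is always the chromatic number.

\end{document}
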